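\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\Ope}{\Omega^{\mathrm{pa}}}
\newcommand{\Oph}{\Omega^{\mathrm{ph}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Nonlinear Landau instability]{Nonlinear Landau instability of superfluid flows\\ in the 3d Gross--Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A condensate flowing through a periodic potential is called Landau unstable when it is a saddle point of the energy. Such a flow can be linearly stable, and its decay is usually attributed to dissipation. We prove that Landau instability implies nonlinear instability in the conservative three dimensional Gross--Pitaevskii equation, for weak lattices with an open first gap. Landau's critical velocity is therefore the exact threshold of nonlinear stability. The proof rests on a chain reaction of three-wave resonances.
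\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we show that a Bose--Einstein condensate moving through a weak periodic potential loses its nonlinear stability at Landau's critical velocity. This happens although the flow remains linearly stable well beyond that velocity, and although the equation contains no dissipation.

\subsection{Landau instability}
In 1941, Landau \cite{La} observed that a quantum liquid moving past a wall can lower its energy by creating excitations only if its speed exceeds a critical value. For a weakly interacting Bose gas, this value is the speed of sound. Below it, the flow is a local minimum of the energy. Above it, the flow is a saddle point, and one speaks of \emph{Landau} or \emph{energetic} instability. The argument does not say whether the flow then actually breaks down.

Optical lattices, in which a periodic potential replaces the wall, made this question accessible to experiments \cite{Bu,DS}. Wu and Niu \cite{WN1,WN2} found that the Gross--Pitaevskii equation has two different thresholds: the flow first becomes a saddle point, and only at a larger speed does it acquire growing modes. Machholm, Pethick and Smith \cite{MPS} related the second threshold to the creation of pairs of phonons, and Modugno, Tozzo and Dalfovo \cite{MTD} computed both thresholds in three dimensions. Rigorous criteria for linear instability were given by Bronski and Rapti \cite{BR}.

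Between the two thresholds, the prevailing view is that the flow decays only if dissipation is added. For instance, it is stated in \cite{MTD} that energetic instability cannot be revealed by integrating the Gross--Pitaevskii equation. The decay observed in \cite{DS} is triggered by a thermal cloud, and a kinetic theory of this effect was proposed in \cite{IKDN}. To our knowledge, the nonlinear stability problem in this range was open. It is the subject of this paper.

\subsection{Modes of negative energy}
An indefinite energy does not by itself imply instability, and two nonlinear mechanisms are known. The first is an \emph{explosive} resonance, in which a few modes of both energy signs are created together. It goes back to Cherry \cite{Ch} and is familiar in plasma physics \cite{CRS}. The second concerns localized standing waves, where a mode of negative energy grows by radiating to infinity; see Cuccagna \cite{Cu} and Kevrekidis, Pelinovsky and Saxena \cite{KPS}.

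Neither mechanism is effective near Landau's threshold. Periodic perturbations do not radiate, and an explosive resonance would involve a very large number of phonons, as we explain in \S\ref{sub:ideas}.

\subsection{Basic setting and main results}
We consider
\begin{equation}\label{GP}
i\partial_t\psi=-\Delta\psi+V(x)\psi+|\psi|^2\psi,\qquad (x,y)\in\R\times\R^2,
\end{equation}
where $V$ is real, smooth and $2\pi$-periodic. A function is called \emph{periodic} if it is periodic in $y_1,y_2$ and has a period in $2\pi\mathbb N$ in $x$. Its spatial mean is denoted by $\av{\cdot}$.

\subsubsection{Steady flows}
A steady flow is a solution
\[
\psi_0=\sqrt{\rho(x)}\,\exp\Big(i\int_0^x\frac{j}{2\rho}-i\mu t\Big),
\]
with a smooth positive $2\pi$-periodic density $\rho$ and a constant current $j\ge0$. Its sound speed and mean velocity are
\[
c=\sqrt{2\rho_0},\qquad v=j/\rho_0,\qquad\text{where }\rho_0=\av\rho .
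\]
We write perturbed solutions as $\psi=\psi_0Z$. The conserved energy relative to the flow is
\begin{equation}\label{energy}
\mathcal H(Z)=\big\langle\rho|\nabla Z|^2+j\im(\bar Z\partial_xZ)+\tfrac12\rho^2(|Z|^2-1)^2\big\rangle ,
\end{equation}
and we measure the perturbation by the gauge invariant quantity
\[
\mathcal E(Z)=\big\langle|\nabla Z|^2+(|Z|^2-1)^2\big\rangle .
\]
The Hessian of $\mathcal H$ at $Z=1$ is governed by the number
\begin{equation}\label{Lambda}
\Lambda=\sup_{a,b}\frac{2j\av{a\,\partial_xb}}{\av{\rho(\partial_xa)^2+\rho(\partial_xb)^2+2\rho^2a^2}},
\end{equation}
where $a,b$ are real periodic functions of $x$. The flow is Landau unstable exactly when $\Lambda>1$. For constant density $\Lambda=v/c$, and in general $\Lambda=\frac vc\big(1+O(\|\rho/\rho_0-1\|_\infty)\big)$.

We say that \emph{the first gap is open} if the lowest antiperiodic eigenvalue of the Hill operator $-\partial_x^2+V+2\rho$ is simple.

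\subsubsection{The main results}

\begin{thm}\label{thm:main}
Let $0<c<v_0<\min\{1,\sqrt{c^2+1/4}\}$. There is $\delta_0>0$ such that every steady flow with sound speed $c$, velocity $v\le v_0$ and $\|\rho/\rho_0-1\|_\infty\le\delta_0$ has the following properties.
\begin{enumerate}
\item The flow is linearly stable. Every periodic solution $z$ of the linearization at $Z=1$ satisfies
\[
\av{|\nabla z(t)|^2+(\re z(t))^2}\le C\av{|\nabla z(0)|^2+(\re z(0))^2},\qquad t\in\R,
\]
with $C$ independent of the periods.
\item If $\Lambda<1$, there are $\epsilon_0,C>0$ such that every smooth periodic solution with $\|Z(0)-1\|_\infty<1$ and $\sup_{[0,T]}\||Z|-1\|_\infty\le\epsilon_0$ satisfies $\mathcal E(Z(T))\le C\mathcal E(Z(0))$.
\item If $\Lambda>1$ and the first gap is open, the flow is nonlinearly unstable. There are $\epsilon_0,C,C_k>0$ such that, for all $k\in\mathbb N$ and $0<\delta<\epsilon\le\epsilon_0$, there is a smooth periodic solution on an interval $[0,T]$, $T\le C_k/\delta$, with
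\[
\|Z(0)-1\|_{C^k}\le\delta,\qquad \sup_{[0,T]}\|Z-1\|_\infty\le C\epsilon,\qquad \av{(|Z(T)|^2-1)^2}\ge\epsilon^2 .
\]
\end{enumerate}
\end{thm}

The instability is also realized by a single orbit.

\begin{thm}\label{thm:ancient}
Under the assumptions of Theorem \ref{thm:main}(3), equation \eqref{GP} has a spatially quasi-periodic solution $\psi_0Z$ on a half-line $t\le-T_0$ such that
\[
\|Z(t)-1\|_\infty\le\frac C{|t|},\qquad \av{(|Z(t)|^2-1)^2}\ge\frac1{Ct^2}.
\]
\end{thm}

\begin{cor}\label{cor}
Let $V=\lambda V_0$ with $\int_0^{2\pi}V_0e^{-ix}dx\ne0$. Let $0<c<1$ and $0\le v<\min\{1,\sqrt{c^2+1/4}\}$, with $v^2\ne1-c^2$. For all small $\lambda\neq0$ there is a linearly stable steady flow with sound speed $c$ and velocity $v$. It is stable in the sense of (2) if $v<c$, and unstable in the sense of (3) if $v>c$.
\end{cor}

We add some comments.

\begin{rem}
The behavior in (3) is exactly what (2) excludes. The perturbation stays uniformly small, so no vortex is formed, yet its \emph{mean} energy grows from $O(\delta^2)$ to a size independent of $\delta$. In particular, the instability is not caused by focusing a fixed amount of energy.
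\end{rem}

\begin{rem}
The gap condition cannot simply be dropped. If $V=0$, a uniform flow is Galilean equivalent to the state of rest, and the conclusion of (2) holds for every $v$.
\end{rem}

\begin{rem}
The speed $\sqrt{c^2+1/4}$ is the threshold of pair creation, and hence of linear instability, in the limit of a weak lattice \cite{MPS}. The condition $v<1$ places the flow in the first Brillouin zone.
\end{rem}

\begin{rem}
We do not decide the case $\Lambda=1$. The proof uses both transverse variables, and the periods in (3) depend on $\delta$. The growth is algebraic and the data are specially prepared, so there is no conflict with the long lifetimes measured in \cite{DS} without a thermal cloud.
\end{rem}

\subsection{Essential ideas and outline of the proof}\label{sub:ideas}

\subsubsection{\textbf{\emph{The obstruction}}}
For constant density, a phonon of wave number $\xi$ has frequency $\omega(\xi)+v\xi$, where $\omega(\xi)=|\xi|\sqrt{\xi^2+c^2}$. The lattice supplies integer momenta and no energy. By convexity, creating $k$ phonons at once requires $v\ge k\omega(1/k)=\sqrt{c^2+k^{-2}}$. Thus $k\to\infty$ as $v\downarrow c$. For $k\ge5$, such a resonance is weaker than the cubic frequency shift that detunes it.

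\subsubsection{\textbf{\emph{A chain reaction}}}
We use many three-wave processes instead, none of which is explosive. A fast particle moving across the flow can emit a phonon of negative energy, and so gain energy itself. Its recoil is absorbed by the lattice, because its quasi-momentum winds around the Brillouin zone. After many emissions its energy has doubled. It then splits into two particles by a Beliaev process \cite{Be}, and both are steered back into the chain. The fast particles play the part of the thermal cloud of \cite{IKDN}, but they reproduce themselves. The resulting amplitude equations have a solution proportional to $1/|t|$.

\subsubsection{\textbf{\emph{Removal of other resonances}}}
As in the work of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}, we design a resonant set and use its free parameters to avoid unwanted interactions. Here they must be avoided at every order, for a dispersion relation that is not explicit. We cut the network into a tree and continue it analytically to infinite energy, where every triad becomes a right triangle.

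\subsubsection{\textbf{\emph{From the amplitude equations to the full equation}}}
A growing solution of a reduced equation is turned into a perturbation of the exact wave by a multiscale expansion, as Chen and Su \cite{CS} did for Stokes waves. We use series in $1/t$ and $\log|t|$, as for ordinary differential equations \cite{KF}. Following Grenier \cite{Gr}, we expand far enough to beat a crude linear estimate. The energy does not control the phase at low frequency, a difficulty known from \cite{GNT}. We remove it by a change of gauge.

\subsection{Outline of the paper}
Section \ref{sec:prelim} contains the linear theory, and Section \ref{sec:modes} describes the modes that we use. The network is built in Section \ref{sec:network} and the approximate solution in Section \ref{sec:multi}. We estimate the error in Section \ref{sec:error} and conclude in Section \ref{sec:proof}. Appendix \ref{app:tree} proves a geometric lemma, and Appendix \ref{app:ode} solves the amplitude equations.

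\subsection{Notations}
For $p\in\R/\Z$, let $L^2_p$ be the space of functions with $g(x+2\pi)=e^{2\pi ip}g(x)$, with inner product $(g,h)=\av{g\bar h}$. For pairs $w=(\alpha,\beta)$ we put $J=\operatorname{diag}(1,-1)$ and $[w,w']=(Jw,w')$. Analytic means real analytic. From now on the flow satisfies the general assumptions of Theorem \ref{thm:main}, and $\delta_0$ is small in terms of $c$ and $v_0$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The mass coordinate}
Replace $x$ by $\rho_0^{-1}\int_0^x\rho$. This diffeomorphism commutes with translation by $2\pi$, and we call the new variable $x$ again. Then \eqref{GP} becomes
\begin{equation}\label{Zeq}
i\partial_tZ=\cL Z+\rho(|Z|^2-1)Z,\qquad \cL=A+D,
\end{equation}
where
\[
A=A_0-\Delta_y,\qquad A_0=-\partial_x(\rho/\rho_0)^2\partial_x,\qquad D=-iv\partial_x .
\]
The linearization at $Z=1$ is
\begin{equation}\label{lin}
i\partial_tz=\cL z+2\rho\re z .
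\end{equation}
The function $z=\alpha e^{i(\kappa\cdot y-\Omega t)}+\bar\beta e^{-i(\kappa\cdot y-\Omega t)}$, with $\alpha,\beta\in L^2_p$, solves \eqref{lin} if $w=(\alpha,\beta)$ satisfies $B(p,|\kappa|^2)w=\Omega w$. Here
\[
B(p,s)=JL,\qquad L=H_0+DJ,\qquad H_0=A_0+s+\rho\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
The operator $L(p,s)$ is a Bloch component of the Hessian of $\mathcal H$. In particular, if $\Lambda>1$, then $L(p,0)$ has a negative eigenvalue for some $p$.

\subsection{Linear stability}

\begin{lemma}\label{lem:pencil}
There are $q<1$ and real numbers $\sigma(p)$, with $\sigma(0)=0$, such that $H=L-\sigma(p)J$ satisfies
\[
(1-q)H_0\le H\le2H_0\qquad\text{for all }p\text{ and }s\ge0 .
\]
\end{lemma}

\begin{proof}
Let $H_0^\flat$ be the operator $H_0$ with $\rho$ replaced by $\rho_0$. On the Fourier mode $e^{i\xi x}$, with $\varepsilon=\xi^2+s$,
\begin{equation}\label{flat}
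(H_0^\flat w,w)=\tfrac\varepsilon2|\alpha-\beta|^2+\tfrac{\varepsilon+c^2}2|\alpha+\beta|^2\ge\sqrt{\varepsilon(\varepsilon+c^2)}\,|[w,w]|\ge\omega(\xi)|[w,w]| .
\end{equation}
Put $q_0=v_0/\sqrt{c^2+1/4}<1$. Since $\omega$ is even and convex, distinct $\xi,\xi'\in p+\Z$ satisfy
\[
q_0\big(\omega(\xi)+\omega(\xi')\big)\ge2q_0\,\omega\big(\tfrac{\xi-\xi'}2\big)\ge v|\xi-\xi'| .
\]
So the compact intervals $[v\xi-q_0\omega(\xi),v\xi+q_0\omega(\xi)]$, $\xi\in p+\Z$, meet pairwise and have a common point $\sigma(p)$. Necessarily $\sigma(0)=0$. Hence $|((D-\sigma)Jw,w)|\le q_0(H_0^\flat w,w)$. Since $H_0\ge(1-\delta_0)^2H_0^\flat$, we can take $q=q_0(1-\delta_0)^{-2}$.
\end{proof}

As $B-\sigma=JH$, the group $e^{-itB}$ preserves $(Hw,w)$. Therefore
\begin{equation}\label{bounded}
(H_0e^{-itB}w,e^{-itB}w)\le C(H_0w,w),
\end{equation}
uniformly in $p$, $s$ and $t$.

\subsection{Branches of eigenvalues}
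We use two standard facts \cite[Chapter VII]{Ka}.

\emph{Rellich's theorem.} Given an analytic one-parameter family of compact self-adjoint operators, the eigenvalues near a nonzero eigenvalue, and their eigenvectors, can locally be labelled analytically.

\emph{The Fredholm alternative.} An analytic family of Fredholm operators of index zero fails to be invertible on a set that is locally the zero set of an analytic function. On a connected analytic manifold, this closed set is either everything or nowhere dense.

Dependence on $p$ is understood after conjugation by $e^{ipx}$.

\begin{lemma}\label{lem:branch}
For $s>0$, the spectrum of $B(p,s)$ is real, discrete and semisimple.
\begin{enumerate}
\item Along an analytic curve $(p(t),s(t))$, the eigenvalues can locally be labelled analytically. If $p'(0)=0$, then $\Omega'(0)=s'(0)\|w\|^2/[w,w]$ for an eigenvector $w$.
\item For fixed $p$, the spectrum consists of countably many branches $\Omega(s)$, analytic on $(0,\infty)$. On each of them $[w,w]$ has a fixed sign $\pm$, and
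\[
\pm\partial_s\Omega\ge1,\qquad \Omega=\pm s+O(1)\quad\text{as }s\to\infty .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $(B-\sigma)^{-1}=H^{-1}J$ is similar to the compact self-adjoint operator $H^{-1/2}JH^{-1/2}$. Since $H\ge(1-q)s>0$, we may keep $\sigma$ fixed when $p$ varies slightly. So Rellich's theorem applies. Differentiating $Lw=\Omega Jw$ gives the formula in (1), and $[w,w]\neq0$ because $(Hw,w)=(\Omega-\sigma)[w,w]$. This identity also gives
\[
1\le|\partial_s\Omega|\le\frac{|\Omega-\sigma|}{(1-q)s},
\]
so the branches extend to $(0,\infty)$. On a positive branch and for large $s$, the equation $(A_0+s-D+\rho+\Omega)\beta=-\rho\alpha$ gives $\|\beta\|\le C\|\alpha\|/s$. Hence $\partial_s\Omega=1+O(s^{-2})$. Negative branches are treated in the same way.
\end{proof}

\section{Particles and phonons}\label{sec:modes}

In Sections \ref{sec:modes}--\ref{sec:error} we assume that $\Lambda>1$ and that the first gap is open.

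A \emph{mode} is a triple $M=(p,\kappa,\Omega)\in\R/\Z\times\R^2\times\R$ such that $\kappa\ne0$ and $\Omega$ is a simple eigenvalue of $B(p,|\kappa|^2)$, with an eigenvector $w_M$ satisfying $[w_M,w_M]=1$. A \emph{triad} is a relation $M=M'+M''$ between modes. We call $M$ the \emph{parent} and $M',M''$ the \emph{daughters}. With the eigenvectors denoted accordingly, the \emph{coupling} of the triad is
\begin{equation}\label{gamma}
\gamma=2\Big\langle\rho\,\bar\alpha(\alpha'\alpha''+\alpha'\beta''+\beta'\alpha'')+\rho\,\bar\beta(\beta'\beta''+\alpha'\beta''+\beta'\alpha'')\Big\rangle .
\end{equation}

\subsection{Particles}
Let $E(p)$ and $\phi_p$ be the lowest eigenvalue and a normalized eigenfunction of $A_0+D+\rho$ on $L^2_p$. In the original variable, multiplication by $\psi_0$ conjugates this operator to $-\partial_x^2+V+2\rho-\mu$, with a shifted quasi-momentum. The lowest Floquet eigenvalue of a Hill operator is nonconstant, and it is simple except possibly for antiperiodic conditions \cite[\S XIII.16]{RS}. Since the first gap is open, $E(p)$ is simple for \emph{every} $p$. Thus $E$ and the projection onto $\phi_p$ are analytic on the whole circle $\R/\Z$.

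\begin{lemma}\label{lem:particle}
For large $s$, the operator $B(p,s)$ has a simple eigenvalue $\Ope(p,s)$, analytic in $(p,s)$. As $s\to\infty$, we have $\Ope-s\to E$ in $C^1(\R/\Z)$. Up to a phase, the normalized eigenvector converges to $(\phi_p,0)$ in $H^1$, uniformly in $p$.
\end{lemma}

\begin{proof}
Put $\Omega=s+\lambda$ with $\lambda$ bounded. Eliminating $\beta=-(A_0-D+\rho+2s+\lambda)^{-1}\rho\alpha$ gives
\[
(A_0+D+\rho-\lambda)\alpha=\rho(A_0-D+\rho+2s+\lambda)^{-1}\rho\,\alpha .
\]
The operator on the right has norm $O(1/s)$ and is holomorphic for $(p,\lambda)$ in fixed complex neighborhoods. Perturbation of the simple eigenvalue $E(p)$ gives the claims, since also $\|\beta\|_{H^1}\le Cs^{-1/2}\|\alpha\|$.
\end{proof}

We call the modes $(p,\kappa,\Ope(p,|\kappa|^2))$ \emph{particles}.

\subsection{Phonons}

\begin{lemma}\label{lem:phonon}
There are an open interval $\mathcal I$ and an analytic function $s_*:\mathcal I\to(0,\infty)$ such that $0$ is a simple eigenvalue of $B(p,s_*(p))$, with an eigenvector $(\alpha_p,\beta_p)$ normalized by $[w,w]=1$. The overlap
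\begin{equation}\label{overlap}
\Gamma(p,p')=\big\langle\rho\,\bar\phi_p\,\phi_{p'}(\alpha_{p-p'}+\beta_{p-p'})\big\rangle
\end{equation}
is nonzero on an open dense subset of $\{p-p'\in\mathcal I\}$. Moreover, $\av{\rho|\phi_0|^2\phi_0}\neq0$.
\end{lemma}

\begin{proof}
Choose $p$ such that the lowest eigenvalue $-s_*$ of $L(p,0)$ is negative, and let $w\ne0$ lie in the kernel of $L(p,s_*)$. Then $-\sigma[w,w]=(Hw,w)>0$. The map $(\alpha,\beta)\mapsto(\bar\beta,\bar\alpha)$ commutes with $L$ and changes the signs of $p$ and $[w,w]$. So we may assume $[w,w]>0$.

Let $L^\flat=H_0^\flat+DJ$ and $\|w\|_\flat^2=(H_0^\flat w,w)$, with $s=s_*$. In this norm, the form $L-L^\flat$ is $O(\delta_0)$. By \eqref{flat}, the eigenvalues of $L^\flat$ relative to $H_0^\flat$ are
\[
1\pm\frac{v|\xi|}{\sqrt{\varepsilon(\varepsilon+c^2)}},\qquad\xi\in p+\Z .
\]
They are at least $1-q_0$, with at most one exception, for which $|\xi|<1/2$ and the sign is minus. Test $Lw=0$ with the component $w_\perp$ of $w$ along the unexceptional eigenvectors. This gives $\|w_\perp\|_\flat\le C\delta_0\|w\|_\flat$. Hence the exception occurs and the kernel is one dimensional.

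Testing with the exceptional eigenvector shows that the exceptional eigenvalue is $O(\delta_0)$, and so $\varepsilon\le2v|\xi|\le1$. For this eigenvector the two terms in \eqref{flat} are equal. Since $c^2\|\alpha+\beta\|^2\le2\|w\|^2_\flat$ for every $w$, a multiple of our kernel vector satisfies
\[
\alpha+\beta=e^{i\xi x}+O(\delta_0)\quad\text{in }L^2 .
\]
The simple eigenvalue $-s_*$ depends analytically on $p$ in an interval $\mathcal I$ around $\xi$.

For constant density, the eigenvalues of $A_0+D+\rho$ are $(\eta+v/2)^2+\mathrm{const}$, with $\eta\in p+\Z$. The three numbers $\eta=0$ and $\eta=(-v\pm\xi)/2$ satisfy $|\eta+v/2|\le\max\{v_0/2,1/4\}<1/2$. They therefore give lowest eigenvalues with a uniform spectral gap, and $\phi_\eta=e^{i\eta x}+O(\delta_0)$ in $H^1$. It follows that $\av{\rho|\phi_0|^2\phi_0}\ne0$ and that $\Gamma\neq0$ at $\big(\frac{-v+\xi}2,\frac{-v-\xi}2\big)$. Finally, $|\Gamma|^2$ is analytic on the connected set $\{p-p'\in\mathcal I\}$.
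\end{proof}

The zero eigenvalue continues to an analytic function $\Oph(p,s)$ near the curve $s=s_*(p)$. We call the corresponding modes \emph{phonons}. By Lemma \ref{lem:branch}, their frequency is negative for $s<s_*(p)$, and for fixed $p$ their branch extends to all $s>0$.

By Lemma \ref{lem:particle}, the couplings have the following limits as the particle frequencies tend to infinity. For the decay of a particle into a particle and a phonon, the limit is twice the overlap \eqref{overlap}, computed with the eigenvector of that phonon. For the decay into two particles, it is $2\av{\rho\,\bar\phi_{p'+p''}\phi_{p'}\phi_{p''}}$.

\section{The resonant network}\label{sec:network}

Given $0<m<n$, let $G\cong\Z^n$ be the abelian group generated by symbols $P_0,\dots,P_n$ subject to $P_n=P_0+P_m$. Put $Q_i=P_{i-1}-P_i$ and
\[
\mathcal S=\{P_0,\dots,P_n,Q_1,\dots,Q_n\}.
\]
A \emph{configuration} is a homomorphism $R\mapsto(p(R),\kappa(R),\Omega(R))$ on $G$ that sends each $P_i$ to a particle and each $Q_i$ to a phonon. It contains the triads
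\begin{equation}\label{triads}
P_{i-1}=P_i+Q_i\quad(1\le i\le n),\qquad P_n=P_0+P_m .
\end{equation}
We write $B_R=B(p(R),|\kappa(R)|^2)$ and $(p_i,\kappa_i,\Omega_i)$ for the image of $P_i$.

\begin{proposition}\label{prop:network}
There are even integers $m,n$, with $m\ge4$ and $n-m\ge4$, and a configuration such that:
\begin{enumerate}
\item all triads \eqref{triads} have nonzero coupling;
\item $\kappa(R)\ne0$ for every $R\neq0$;
\item $\Omega(R)-B_R$ is invertible for every $R\notin\{0\}\cup\pm\mathcal S$.
\end{enumerate}
\end{proposition}

The rest of this section is the proof.

\subsection{Construction of one configuration}

\subsubsection{Quasi-momenta}
Take a rational $p^\circ\in\mathcal I$ and an even $\ell\ge2$ with $\ell p^\circ\in\Z$. We perturb the sequence $-ip^\circ$ slightly to a sequence $p_i\in\R/\Z$ of period $3\ell$ with $p_{2\ell}=p_0+p_\ell$. This constraint leaves each pair $(p_{i-1},p_i)$ free. Also, $E'$ is not constant on any interval. So by Lemma \ref{lem:phonon} we can arrange that $p_{i-1}-p_i\in\mathcal I$ and
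\begin{equation}\label{generic}
\Gamma(p_{i-1},p_i)\ne0,\qquad\av{\rho\,\bar\phi_{p_{2\ell}}\phi_{p_0}\phi_{p_\ell}}\ne0,\qquad E'(p_1)\ne\partial_p\Oph\big(p_0-p_1,s_*(p_0-p_1)\big).
\end{equation}
We will take $m\equiv\ell$ and $n\equiv2\ell$ modulo $3\ell$. Then $m,n$ are even and $p_n=p_0+p_m$.

Only finitely many phonon branches are now involved. Fix $\epsilon_1>0$ so small that, for frequencies in $[-\epsilon_1,\epsilon_1]$, these branches are simple, have $s>0$, and have nonzero overlaps.

\subsubsection{Triangles}
Call a choice of frequencies \emph{admissible} if the particle frequencies exceed a large number $\Omega_*$, the phonon frequencies exceed $-\epsilon_1$, and in each triad the frequencies add up. Each frequency determines $s=|\kappa|^2$, and $|s-\Omega|\le C$ by Lemmas \ref{lem:branch} and \ref{lem:particle}. So in each triad
\[
|s-s'-s''|\le3C,\qquad s'\ge\Omega_*-C,\qquad s''\ge1/C .
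\]
For large $\Omega_*$ this gives $(s-s'-s'')^2<4s's''$. Hence the three lengths form a nondegenerate triangle, whose angles are analytic in the frequencies. We also take $\Omega_*$ so large that all couplings are nonzero when the phonon frequencies lie in $[-\epsilon_1,\epsilon_1]$.

We orient the triangles so that $\kappa_i$ lies clockwise from $\kappa_{i-1}$ if $i\equiv1\pmod{3\ell}$, and counterclockwise otherwise. Suppose that $\Omega_i=\Omega$ is constant during one period. Then $\kappa_i$ turns by the total angle
\[
\Theta(\Omega)=\Omega^{-1/2}\Big(\sum_{i=1}^{3\ell}\pm\sqrt{s_*(p_{i-1}-p_i)}+o(1)\Big),\qquad\Omega\to\infty,
\]
with exactly one minus sign. The square roots are nearly equal. So, for large $\Omega_*$, the function $\Theta$ is analytic and nonconstant, with $0<\Theta<\pi$.

\subsubsection{Closing the network}
Fix a large $\hat\Omega>\Omega_*$ and set $\Omega_0=\Omega_m=\hat\Omega$ and $\Omega_n=2\hat\Omega$. The triad $P_n=P_0+P_m$, with either orientation, prescribes modulo $2\pi$ the total turning of $\kappa_i$ along each of the two \emph{arcs} $0\le i\le m$ and $m\le i\le n$.

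Along each arc, let $\Omega_i$ equal $\hat\Omega$ for five periods, then $\hat\Omega+\eta$ for $k$ periods, where $0\le\eta\le\epsilon_1/2$, and then $\hat\Omega$ again. On the second arc, let it then climb to $2\hat\Omega$ in steps smaller than $\epsilon_1$. Finally keep it constant until the index lies in the required class modulo $3\ell$.

The total turning along an arc is $k\Theta(\hat\Omega+\eta)$ plus a continuous function of $\eta$ that is bounded independently of $k$. For large $k$, it takes every value modulo $2\pi$ as $\eta$ varies. Choosing $k$ and $\eta$ on each arc, we obtain a configuration with property (1).

\subsection{Deformations}
In the first five periods of each arc, choose four interior indices $i\equiv1\pmod{3\ell}$, spaced one period apart. We call them \emph{joints}. The triples $(P_{i-1},P_i,P_{i+1})$ at successive joints differ only by a rotation of the $\kappa$-plane through $\Theta(\hat\Omega)$.

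\begin{lemma}\label{lem:joint}
At a joint $i$, the conditions that $Q_i$ and $Q_{i+1}$ are phonons determine $\kappa_i$ locally as an analytic function of $p_i$, $P_{i-1}$ and $P_{i+1}$. Moreover, $\partial\kappa_i/\partial p_i\ne0$.
\end{lemma}

\begin{proof}
The conditions are
\begin{align*}
\Ope(p_i,|\kappa_i|^2)+\Oph(p_{i-1}-p_i,|\kappa_{i-1}-\kappa_i|^2)&=\Omega_{i-1},\\
\Ope(p_i,|\kappa_i|^2)-\Oph(p_i-p_{i+1},|\kappa_i-\kappa_{i+1}|^2)&=\Omega_{i+1}.
\end{align*}
Their gradients in $\kappa_i$ are $2\partial_s\Ope\kappa_i-2\partial_s\Oph\kappa(Q)$, with $Q=Q_i$ and $Q=Q_{i+1}$. For large $\hat\Omega$, both have a positive component along $\kappa_i$. The two triangles have opposite orientations, so $\kappa(Q_i)$ and $\kappa(Q_{i+1})$ lie on opposite sides of $\R\kappa_i$. Hence the gradients are independent, and the implicit function theorem applies. The derivative of the first condition in $p_i$ is nonzero, by \eqref{generic} and Lemma \ref{lem:particle}. This gives the last claim.
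\end{proof}

Choose one joint $i$ in each arc and delete $P_i,Q_i,Q_{i+1}$ together with their two triads. What remains is a \emph{tree} $\mathcal T$, in the sense that the incidence graph of its modes and triads is connected and has no cycle. Nearby configurations of $\mathcal T$ are parametrized by $\arg\kappa_0$ and by its $p_i$ and $\Omega_i$, subject to $p_n=p_0+p_m$ and $\Omega_n=\Omega_0+\Omega_m$. By Lemma \ref{lem:joint}, each of them extends to the full network, with one free parameter at each deleted joint. Thus the configurations near ours form a connected analytic manifold $\mathcal M$, on which (1) holds.

\subsection{Removal of the other resonances}
Fix $R=\sum_{i<n}r_iP_i\neq0$. The subset of $\mathcal M$ on which (2) fails for $R$ is closed, and is either nowhere dense or all of $\mathcal M$. The same is true of (3), by the Fredholm alternative. By Baire's theorem, it suffices to exclude the second possibility in both cases.

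\subsubsection{Cutting the network}
We claim that if (2) or (3) fails on all of $\mathcal M$, then each arc contains a joint with $r_i=0$. If $\kappa(R)\equiv0$, this follows by moving one joint as in Lemma \ref{lem:joint}.

Suppose that $\Omega(R)$ is always an eigenvalue of $B_R$, and that $r_i\ne0$ at all four joints $i_0,\dots,i_3$ of an arc. Moving $i_3$ if necessary, we may assume $\kappa(R)\ne0$. Now move $i_0,i_1,i_2$ simultaneously, with speeds $\dot p_{i_k}=\lambda_k/r_{i_k}$, where $\lambda_0+\lambda_1+\lambda_2=0$. These three joints are rotated copies of each other. So initially
\[
\dot p(R)=0,\qquad\dot\Omega(R)=0,\qquad\dot\kappa(R)=\sum_{k=0}^2\lambda_k\,\mathrm{Rot}_{k\Theta(\hat\Omega)}\frac{\partial\kappa_{i_0}}{\partial p_{i_0}} .
\]
Three distinct points of a circle are not collinear, so $\dot\kappa(R)$ can be any vector. Choose it so that $\frac d{dt}|\kappa(R)|^2\ne0$. By Lemma \ref{lem:branch}(1), every eigenvalue of $B_R$ then moves with nonzero speed, while $\Omega(R)$ is stationary. This contradiction proves the claim.

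\subsubsection{The limit of infinite energy}
Cut the network at these two joints, so that $R$ is an integer combination of modes of $\mathcal T$. Freeze the quasi-momenta and $\arg\kappa_0$. The admissible frequencies of $\mathcal T$ form a convex set, on which all transverse wave vectors are analytic. Therefore the failure of (2) or (3) extends to this whole set.

Let $e$ be an assignment of positive frequencies that add up in each triad. Then $\lambda e$ is admissible for large $\lambda$. Since $|s-\Omega|\le C$, the vectors $\lambda^{-1/2}\kappa(M)$ converge to vectors $\kappa^\infty(M)$ with $|\kappa^\infty(M)|^2=e(M)$. Each triad becomes a right triangle whose hypotenuse is the parent. Up to a rotation, every realization of $\mathcal T$ in the sense of Appendix \ref{app:tree} arises in this way. Note also that $P_m$ is the only mode that is a daughter in two triads.

If (2) fails, then $\kappa^\infty(R)\equiv0$, and Lemma \ref{lem:tree}(1) gives $R=0$. This proves (2).

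Suppose that (3) fails. For a dense set of $e$ we have $\kappa^\infty(R)\ne0$. For such $e$, one of the countably many branches of Lemma \ref{lem:branch}(2), evaluated at $s=|\kappa(R)|^2$, equals $\lambda e(R)$ for uncountably many large $\lambda$. By analyticity it does so for all large $\lambda$. Letting $\lambda\to\infty$, we obtain $e(R)=\pm|\kappa^\infty(R)|^2$. By continuity and analyticity in $e$, this holds identically with a fixed sign. Lemma \ref{lem:tree}(2) now shows that $R\in\pm\mathcal S$. The proof of Proposition \ref{prop:network} is complete. \qed

\section{Multiscale analysis and the approximate solution}\label{sec:multi}

Fix the configuration of Proposition \ref{prop:network}. Changing the phase of $w_{P_0}$, and then those of the $w_{Q_i}$, we make all couplings positive. We denote them by $\gamma_1,\dots,\gamma_n$ and $\gamma$, in the order of \eqref{triads}.

\subsection{The amplitude equations}
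For real $\chi(t)$, the function $e^{i\chi}Z$ solves \eqref{Zeq} if and only if
\begin{equation}\label{F}
\mathcal F(Z):=i\partial_tZ-\dot\chi Z-\cL Z-\rho(|Z|^2-1)Z=0 .
\end{equation}
We look for $Z=1+z$ with
\[
z=\sum_{R\in G}z_R(t,x)e^{i(\kappa(R)\cdot y-\Omega(R)t)},\qquad z_R\in L^2_{p(R)},\qquad w_R=(z_R,\overline{z_{-R}}).
\]
Then \eqref{F} reads
\begin{equation}\label{wR}
i\partial_tw_R+(\Omega(R)-B_R)w_R=J(\mathcal N_R,\overline{\mathcal N_{-R}}),\qquad
\mathcal N=\dot\chi(1+z)+\rho(z^2+2|z|^2+|z|^2z).
\end{equation}

The triads \eqref{triads} are the only relations $\pm M\pm M'\pm M''=0$ in $G$ among elements of $\mathcal S$. Indeed, in the free group on $P_0,\dots,P_n$ such a sum equals $k(P_n-P_0-P_m)$. If $k\ne0$, each term must contain a different one of $P_0,P_m,P_n$, and a term $Q_i$ would leave a neighbor uncancelled. If $k=0$, the independence of the $Q_i$ and the sum of the coefficients force two terms $P$ and one term $Q$, which gives $P_{i-1}=P_i+Q_i$.

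Suppose that to leading order $z$ is the sum of the linear waves $M\in\mathcal S$, with slowly varying amplitudes $U_M$. Pairing \eqref{wR} with $[\,\cdot\,,w_M]$ and keeping the quadratic terms, we find
\begin{equation}\label{amp}
i\dot U_M=\sum_{M=M'+M''}\gamma_\bullet\, U_{M'}U_{M''}+\sum_{M'=M+M''}\gamma_\bullet\, U_{M'}\overline{U_{M''}},
\end{equation}
where each triad is counted once and $\gamma_\bullet$ is its coupling \eqref{gamma}. Put $\tau=-t$. By Lemma \ref{lem:ode}, system \eqref{amp} has a solution
\begin{equation}\label{self}
U_M=-iu_M/\tau,\qquad u_M>0 .
\end{equation}

\subsection{Higher orders}
A \emph{term of order $\nu$} is a finite sum of expressions
\[
\tau^{-\nu}(\log\tau)^kg(x)e^{i(\kappa(R)\cdot y-\Omega(R)t)},\qquad g\in L^2_{p(R)}\text{ smooth}.
\]

\begin{proposition}\label{prop:approx}
For every $N\ge2$ there are a real function $\chi$, with $\chi=O(\tau^{-1})$ and $\dot\chi=O(\tau^{-2})$, and a sum $z=\sum_{\nu=1}^N\tau^{-\nu}z^{(\nu)}$ of terms of orders $1,\dots,N$, such that $\mathcal F(1+z)$ is a finite sum of terms of order at least $N+1$. The leading term is given by \eqref{self}, and so does not depend on $N$.
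\end{proposition}

\begin{proof}
We construct formal series $z=\sum_{\nu\ge1}\tau^{-\nu}z^{(\nu)}$ and $\dot\chi=\sum_{\nu\ge2}\tau^{-\nu}\chi^{(\nu)}$ that solve \eqref{wR} and the constraint
\begin{equation}\label{mass}
\av{z_0}=-\tfrac12\sum_R\|z_R\|^2 .
\end{equation}
For the moment, $\chi^{(\nu)}$ may be complex. The derivative $\partial_t$ in \eqref{wR} raises the order by one. So the equations of order $\nu\ge2$ have the following form, with right-hand sides determined by lower orders.

For $R\notin\{0\}\cup\pm\mathcal S$, we must invert $\Omega(R)-B_R$. This is possible by Proposition \ref{prop:network}.

For $R=0$, we must invert the real-linear map $(g,\zeta)\mapsto(\cL g+2\rho\re g+\zeta,\av g)$ in order to find $(z_0^{(\nu)},\chi^{(\nu)})$. It is Fredholm of index zero. If $(g,\zeta)$ is in its kernel, pairing with $g$ gives $(L(0,0)w,w)=0$ for $w=(g,\bar g)$. Since $\sigma(0)=0$, Lemma \ref{lem:pencil} shows that $g$ is constant. Hence $g=0$ and $\zeta=0$.

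For $R=M\in\mathcal S$, the eigenvalue is simple. There is one solvability condition, and the solution is determined up to $U_M^{(\nu)}w_M$. The equation for $-M$ is the conjugate one.

At order $2$, the solvability conditions hold by \eqref{amp} and \eqref{self}. Suppose they hold at order $\nu$. Then $z^{(\nu)}$ and $\chi^{(\nu)}$ are determined up to the vector $U^{(\nu)}$. This vector enters the conditions of order $\nu+1$ only through the time derivative and the quadratic interaction with $z^{(1)}$. These conditions therefore read
\[
\Big(\nu-\frac d{d\log\tau}\Big)U^{(\nu)}=\mathsf TU^{(\nu)}+\text{a known polynomial in }\log\tau,
\]
with a constant real-linear map $\mathsf T$. A linear system with constant coefficients and polynomial forcing has a polynomial solution. This completes the induction. At each order, finitely many $R$ occur, and the coefficients are smooth in $x$ by elliptic regularity.

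The formal mass $\mathsf m=1+2\re\av{z_0}+\sum\|z_R\|^2$ satisfies $\dot{\mathsf m}=2(\im\dot\chi)\mathsf m$, because $\cL$ is self-adjoint. By \eqref{mass}, $\mathsf m=1$, so $\dot\chi$ is real. Also, $\chi^{(2)}$ is constant. We truncate both series at order $N$ and integrate $\dot\chi$ from $-\infty$.
\end{proof}

\section{The error equation}\label{sec:error}

\subsection{Functional spaces}
Fix a norm $|R|$ on $G$. For $h=\sum_Rh_R(x)e^{i\kappa(R)\cdot y}$, with $h_R\in L^2_{p(R)}$, define
\[
\|h\|_{\mathcal A}=\sum_Re^{|R|}\|(1+A)^{1/2}h_R\|,\qquad
|h|_{\mathcal X}=\|\re h\|_{\mathcal A}+\sum_Re^{|R|}\|A^{1/2}(\im h)_R\| ,
\]
where $A$ acts on the $R$-th coefficient as $A_0+|\kappa(R)|^2$. Since $H^1\subset L^\infty$ in one dimension, $\mathcal A$ is an algebra that embeds in $L^\infty$. The seminorm $|\cdot|_{\mathcal X}$ does not control the low frequencies of the phase $\im h$.

\begin{lemma}\label{lem:group}
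The solution group $S(t)$ of \eqref{lin} satisfies
\[
|S(t)h|_{\mathcal X}\le C|h|_{\mathcal X},\qquad\|S(t)h\|_{\mathcal A}\le C(1+|t|)\|h\|_{\mathcal A}.
\]
\end{lemma}

\begin{proof}
The seminorm is equivalent to $\sum_Re^{|R|}(H_0w_R,w_R)^{1/2}$, where $w_R=(h_R,\overline{h_{-R}})$. So the first bound follows from \eqref{bounded}. If $a+ib$ solves \eqref{lin}, then $\partial_tb=-(A+2\rho)a-v\partial_xb$, and hence
\[
\Big|\frac d{dt}\|b_R\|^2\Big|\le2\|A^{1/2}a_R\|\,\|A^{1/2}b_R\|+C\|a_R\|\,\|b_R\| .
\]
Together with \eqref{bounded}, this gives the second bound.
\end{proof}

\subsection{Change of gauge}
Let $Z_a=1+z$ and $\chi$ be given by Proposition \ref{prop:approx}, and let $-\infty\le t_0<-T_0$. Our unknown is a continuous function $f$ of $t\in(t_0,-T_0]$ with values in $\mathcal A$. Set
\begin{equation}\label{ansatz}
h(t)=\int_{t_0}^tS(t-t')(-if(t'))\,dt',\qquad\theta=(1+A)^{-1}\im h,\qquad Z=Z_a+h+i\theta z .
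\end{equation}
Thus $i\partial_th-\cL h-2\rho\re h=f$. The last term in $Z$ lets the low frequency phase $\theta$ rotate the whole approximate solution, since
\[
Z-Z_a=(h-i\theta)+i\theta Z_a .
\]
Gauge invariance gives $\mathcal F'(Z_a)(i\theta Z_a)=i\theta\mathcal F(Z_a)-Z_a\partial_t\theta-i[\cL,\theta]Z_a$. Using also $[\cL,\theta]1=\cL\theta$, we find that $\mathcal F(Z)=f-\mathcal G(f)$, where
\begin{equation}\label{Gdef}
\mathcal G(f)=-(1+i\theta)\mathcal F(Z_a)+z\,\partial_t\theta+i[\cL,\theta]z+\mathcal K(h-i\theta)+\mathcal Q(h+i\theta z).
\end{equation}
Here
\begin{align*}
[\cL,\theta]z&=z\cL\theta-2(\rho/\rho_0)^2\partial_x\theta\,\partial_xz-2\nabla_y\theta\cdot\nabla_yz,\\
\mathcal Kg&=\dot\chi g+\rho\big((|Z_a|^2-1)g+2Z_a\re(\bar Z_ag)-2\re g\big),\\
\mathcal Q(g)&=\rho\big(|g|^2Z_a+2g\re(\bar Z_ag)+|g|^2g\big).
\end{align*}

\begin{lemma}\label{lem:theta}
We have $\|\theta\|_{\mathcal A}\le C\|h\|_{\mathcal A}$ and
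\[
\|h-i\theta\|_{\mathcal A}+\|\nabla\theta\|_{\mathcal A}+\|\cL\theta\|_{\mathcal A}\le C|h|_{\mathcal X},\qquad
\|\partial_t\theta\|_{\mathcal A}\le C(|h|_{\mathcal X}+\|f\|_{\mathcal A}).
\]
\end{lemma}

\begin{proof}
Write $h=a+ib$. Then $h-i\theta=a+iA\theta$, and the spectral theorem gives
\[
\|(1+A)^{1/2}A\theta_R\|+\|A^{1/2}\theta_R\|\le2\|A^{1/2}b_R\| .
\]
Elliptic regularity bounds the first and second derivatives of $\theta_R(x)e^{i\kappa(R)\cdot y}$ in $L^2$ by $C(\|A\theta_R\|+\|A^{1/2}\theta_R\|)$, uniformly in $R$. This proves all the claims except the last, which follows from
\[
\partial_t\theta=-(1+A)^{-1}\big((A+2\rho)a+v\partial_xb+\re f\big).\qedhere
\]
\end{proof}

\subsection{The fixed point}

\begin{proposition}\label{prop:exact}
There are $N\ge5$ and $T_0\geq1$ such that, for every $t_0\in[-\infty,-T_0)$, equation \eqref{F} has a solution $Z$, continuous with values in $\mathcal A$ on $(t_0,-T_0]$, with
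\[
\|Z-Z_a\|_{\mathcal A}\le C\tau^{-3}.
\]
The constant does not depend on $t_0$. If $t_0$ is finite, then $Z(t_0)=Z_a(t_0)$.
\end{proposition}

\begin{proof}
The leading term of $z$ does not depend on $N$. So there is $C$, \emph{independent of $N$}, such that for $\tau\ge T_0(N)$
\[
\|z\|_{\mathcal A}+\|\nabla z\|_{\mathcal A}+|\dot\chi|\le C/\tau,\qquad\|\mathcal F(Z_a)\|_{\mathcal A}\le\tau^{-N-1/2}.
\]
Consider the unit ball of the norm $\sup\tau^N\|f\|_{\mathcal A}$. On this ball, Lemma \ref{lem:group} gives
\[
|h|_{\mathcal X}\le\frac{C}{N-1}\tau^{1-N},\qquad\|h\|_{\mathcal A}\le C\tau^{2-N}.
\]
By \eqref{Gdef} and Lemma \ref{lem:theta},
\[
\|\mathcal G(f)\|_{\mathcal A}\le C\tau^{-N-1/2}+\frac C\tau\big(|h|_{\mathcal X}+\|f\|_{\mathcal A}\big)+C\|h\|_{\mathcal A}^2
\le C\Big(\tau^{-1/2}+\frac1{N-1}+\tau^{4-N}\Big)\tau^{-N},
\]
still with $C$ independent of $N$. The maps $f\mapsto h,\theta$ are real-linear and $\mathcal Q$ is a polynomial, so the same factor bounds the Lipschitz constant of $\mathcal G$ on the ball. Choose first $N$ and then $T_0$ large. Then $\mathcal G$ is a contraction of the ball, and its fixed point gives $Z$ through \eqref{ansatz}.
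\end{proof}

\section{Nonlinear Landau instability}\label{sec:proof}

\subsection{Linear stability and the subcritical case}
Decompose a periodic solution of \eqref{lin} into Bloch components in $x$ and Fourier modes in $y$. Summing \eqref{bounded} proves Theorem \ref{thm:main}(1).

For (2), we use the original variable $x$. The function $Z$ does not vanish on $[0,T]$ and initially has no winding. Hence $Z=(1+a)e^{ib}$, with $a,b$ real and periodic and $|a|\le\epsilon_0$. Since $\av{\partial_xb}=0$, formula \eqref{energy} gives
\[
\mathcal H(Z)=\big\langle\rho|\nabla a|^2+\rho(1+a)^2|\nabla b|^2+j(2a+a^2)\partial_xb+\tfrac12\rho^2(2a+a^2)^2\big\rangle .
\]
Let $W=\av{\rho|\nabla a|^2+\rho|\nabla b|^2+2\rho^2a^2}$, which is comparable to $\mathcal E(Z)$. By \eqref{Lambda},
\[
(1-\Lambda-C\epsilon_0)W\le\mathcal H(Z)\le(1+\Lambda+C\epsilon_0)W .
\]
As $\Lambda<1$ and $\mathcal H$ is conserved, (2) follows for small $\epsilon_0$.

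\subsection{The quasi-periodic solution}
The solutions $e^{i\chi}Z$ of \eqref{Zeq} given by Proposition \ref{prop:exact} satisfy, in $\mathcal A$ and uniformly in $t_0$,
\begin{equation}\label{lead}
e^{i\chi}Z=1+O(\tau^{-1}),\qquad|Z|^2-1=2\tau^{-1}\re z^{(1)}+O(\tau^{-3/2}).
\end{equation}
The vectors $\pm\kappa(M)$, $M\in\mathcal S$, are distinct by Proposition \ref{prop:network}(2). Therefore
\begin{equation}\label{lower}
\av{(\re z^{(1)})^2}=\frac12\sum_{M\in\mathcal S}u_M^2\,\|\alpha_M+\beta_M\|^2 .
\end{equation}
This constant is positive, because $[w_M,w_M]=1$ implies $\alpha_M+\beta_M\ne0$. Means of nonnegative functions in the two $x$-coordinates are comparable. Taking $t_0=-\infty$ and increasing $T_0$, we obtain Theorem \ref{thm:ancient}.

\subsection{Periodic perturbations}
Let $0<\delta<\epsilon\le\epsilon_0$. Put $t_0=-C_k/\delta$ and $t_1=-c_1/\epsilon$, where $c_1$ is small, $C_k$ is large, and $\epsilon_0$ is small in terms of $c_1$. The datum $e^{i\chi}Z_a(t_0)$ is a finite sum of smooth Bloch waves, and it is within $\delta/2$ of $1$ in $C^k$. By \eqref{lead} and \eqref{lower}, the solution stays within $C\epsilon$ of $1$ on $[t_0,t_1]$, and $\av{(|Z(t_1)|^2-1)^2}\ge4\epsilon^2$. It remains to make it periodic.

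Return to $\psi$ and to the original variable $x$. Choose real representatives of $p_0,\dots,p_{n-1}$ and extend them additively to $G$. With $p_*=\av{j/(2\rho)}$, our solution has the form
\[
\psi=\sum_{R\in G}g_R(t,x)e^{i(p_*+p(R))x+i\kappa(R)\cdot y},\qquad(g_R)\in\ell^1\big(G;H^1(\R/2\pi\Z)\big).
\]
The weight $e^{|R|}$ guarantees the summability. In this algebra, \eqref{GP} is a semilinear equation for $(g_R)$. The potential and the cubic term are locally Lipschitz and do not depend on the parameters $p_i,\kappa_i$. The remaining operator,
\[
-(\partial_x+ip_*+ip(R))^2+|\kappa(R)|^2,
\]
generates a group of isometries that depends strongly continuously on these parameters. Hence the solution with the given coefficients at $t_0$ depends continuously on the parameters, uniformly on $[t_0,t_1]$.

Replace $p_i,\kappa_i$, for $i<n$, by sufficiently close rational values. The new solution has periodic $Z$. The initial datum is a finite sum, so it remains smooth and within $\delta$ of $1$ in $C^k$. The solution is bounded, and is therefore smooth. The vectors $\pm\kappa(M)$ remain distinct, so \eqref{lead} and \eqref{lower} still give the required bounds. A translation in time completes the proof of Theorem \ref{thm:main}(3).

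\subsection{Proof of Corollary \ref{cor}}
Steady flows are the solutions of
\[
-\frac{(\sqrt\rho)''}{\sqrt\rho}+\frac{j^2}{4\rho^2}+V+\rho=\mu .
\]
The linearization at $\rho_0=c^2/2$, $j=\rho_0v$ has the symbol $(k^2+c^2-v^2)/c^2$, which is positive for integers $k\ne0$. The implicit function theorem gives a smooth solution $\rho=\rho_0+O(\lambda)$ with mean $\rho_0$. The first Fourier coefficient of $V+2\rho$ is
\[
\lambda\widehat{V_0}(1)\,\frac{1-c^2-v^2}{1+c^2-v^2}+O(\lambda^2).
\]
By degenerate perturbation theory, the width of the first gap is twice its modulus, up to $O(\lambda^2)$. So the gap is open for small $\lambda\neq0$. Since $\Lambda\to v/c$ as $\lambda\to0$, Theorem \ref{thm:main} applies. \qed

\appendix

\section{Trees of right triangles}\label{app:tree}

Let $\mathcal T$ be a finite tree of triads, or a single mode. Let $G(\mathcal T)$ be the abelian group generated by its modes modulo its triads. A \emph{realization} assigns to each mode a nonzero vector $\kappa(M)\in\R^2$ so that, in each triad, the daughters are orthogonal, add up to the parent, and have a prescribed orientation. Since there is no cycle, the shapes of these right triangles can be chosen independently. Both $\kappa(M)$ and $e(M)=|\kappa(M)|^2$ extend additively to $G(\mathcal T)$.

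\begin{lemma}\label{lem:tree}
Suppose that at most one mode is a daughter in more than one triad, and let $R\in G(\mathcal T)$.
\begin{enumerate}
\item If $\kappa(R)=0$ in every realization, then $R=0$.
\item If $e(R)=|\kappa(R)|^2$ in every realization, then $R$ is zero or a mode.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of triads. If there is none, then $R=kM$, and the hypotheses give $k=0$ and $k=k^2$, respectively.

Otherwise, choose a triad in which two modes belong to no other triad. One of these two, say $X$, is a daughter. Let $Y$ be the third mode, and let $\mathcal T'$ be the tree obtained by deleting the triad and the first two modes. Then $R=kX+R'$ with $R'\in G(\mathcal T')$. By induction, we may assume $k\ne0$.

Fix a realization of $\mathcal T'$. If $Y$ is the parent, then $\kappa(X)$ runs over a half-circle with diameter $[0,\kappa(Y)]$. If $Y$ is a daughter, it runs over a half-line from $0$ orthogonal to $\kappa(Y)$. In both cases $\kappa(R)$ is not constant, which proves (1).

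For (2), let $\kappa(X)\to0$. This gives $e(R')=|\kappa(R')|^2$, so by induction $R'$ is zero or a mode of $\mathcal T'$. What is left of the identity is
\begin{equation}\label{leaf}
(k-1)|\kappa(X)|^2+2\kappa(X)\cdot\kappa(R')=0 .
\end{equation}
If $R'=0$, then $k=1$ and $R=X$. Now let $R'$ be a mode.

Suppose that $Y$ is the parent. Then $|\kappa(X)|^2=\kappa(X)\cdot\kappa(Y)$, and \eqref{leaf} gives $(k-1)\kappa(Y)+2\kappa(R')=0$. In particular $k\ne1$ and $4e(R')=(k-1)^2e(Y)$. By (1) we have $(k-1)Y+2R'=0$, so also $2e(R')=(1-k)e(Y)$. Hence $k=-1$, and $R'=Y$ by (1). Thus $R=Y-X$ is the other daughter.

Suppose that $Y$ is a daughter. Then \eqref{leaf} gives $k=1$ and shows that $\kappa(R')$ is always parallel to $\kappa(Y)$. If $R'\ne Y$, follow the path from $Y$ to $R'$ in $\mathcal T'$. Passing between a parent and a daughter turns the direction by an angle that can be varied freely. Passing between two daughters turns it by a right angle. So the path crosses at least two triads, always from daughter to daughter. Then $Y$ and the next mode on the path are both daughters in two triads, contrary to the hypothesis. Hence $R'=Y$, and $R=X+Y$ is the parent.
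\end{proof}

\section{Instability of the amplitude equations}\label{app:ode}

\begin{lemma}\label{lem:ode}
Let $0<m<n$ be even and let $\gamma,\gamma_1,\dots,\gamma_n>0$. Then \eqref{amp} has a solution of the form \eqref{self}.
\end{lemma}

\begin{proof}
Write $u_i=u_{P_i}$ and $I_i=u_i^2$. With the ansatz \eqref{self}, the equation for $Q_i$ is $u_{Q_i}=\gamma_iu_{i-1}u_i$, which we take as a definition. Introduce the fluxes
\[
F_i=\gamma_i^2I_{i-1}I_i,\qquad F=\gamma\sqrt{I_0I_mI_n},\qquad F_0=F_{n+1}=0 .
\]
Multiplied by $u_i$, the equation for $P_i$ becomes
\begin{equation}\label{flux}
I_i=F_i-F_{i+1}+\varsigma_iF,\qquad0\le i\le n,
\end{equation}
where $\varsigma_0=\varsigma_m=1$, $\varsigma_n=-1$, and $\varsigma_i=0$ otherwise. For $i\ge1$ this is equivalent to
\begin{equation}\label{rec}
\gamma_i^2I_{i-1}=1+\gamma_{i+1}^2I_{i+1}-\varsigma_iF/I_i,
\end{equation}
with the convention $\gamma_{n+1}=0$.

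Take $I_n=\lambda>0$ as a parameter. For odd $i$ we have $\varsigma_i=0$, so \eqref{rec} determines all the $I_i$ with even index. They are affine functions of $\lambda$ with positive slopes and nonnegative constant terms. This determines $F$, because $0,m,n$ are even. Then \eqref{rec}, for even $i\ge2$, determines the $I_i$ with odd index. All these quantities are continuous in $\lambda$.

Summing \eqref{flux} from $i\ge1$ to $n$ gives
\[
\gamma_i^2I_{i-1}I_i=\sum_{k\ge i}I_k+F\,\mathbf 1_{i>m}.
\]
By descending induction, all the $I_i$ are positive. The only remaining equation is \eqref{flux} for $i=0$, which is equivalent to
\begin{equation}\label{balance}
\sum_{i=0}^nI_i=F .
\end{equation}

As $\lambda\to0$, we have $F\to0$, while $I_{n-1}\ge\gamma_n^{-2}$. As $\lambda\to\infty$, the $I_i$ with even index are comparable to $\lambda$, so $F$ is comparable to $\lambda^{3/2}$. By \eqref{rec}, the $I_i$ with odd index are then $O(\lambda^{1/2})$. Thus the left side of \eqref{balance} is larger than the right side for small $\lambda$, and smaller for large $\lambda$. The intermediate value theorem gives a solution.
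\end{proof}

\end{document}
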